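# Markov Chain Intersections and Cutpoints

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ and $Y$ be independent Markov chains with a common transition kernel. Lyons, Peres and Schramm showed that erasing the loops of $X$ chronologically reduces its chance of meeting $Y$ by at most a constant factor. We show that erasing everything except the cutpoints of $X$ costs at most a logarithmic factor, and that this is sharp. We deduce a general criterion, with an optimal growth condition, for $Y$ to visit infinitely many cutpoints of $X$. In particular, if two simple random walks on a transient vertex-transitive graph meet infinitely often, then each cuts the trace of the other into finite pieces.

## 1. Introduction

Two independent simple random walks in $\mathbb Z^d$ have infinitely many points in common exactly when $d\le4$ (Erdős and Taylor (1960)). Lawler (1991) showed for $d=3,4$ that this survives the chronological erasure of the loops of one walk. Lyons, Peres and Schramm (2003), cited below as LPS, proved the same for every transient Markov chain.

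The trace of a chain contains many other paths, such as its geodesics and the paths obtained by erasing the largest loop first (see Shiraishi and Watanabe (2026)). The argument of LPS relies on the chronological order and does not apply to them. We treat all these paths at once, including those chosen with full knowledge of the second chain, by studying the points that none of them can avoid.

We write $X[m,n):=\{X_k:m\le k<n\}$, and similarly for other intervals. The letter $X$ also denotes the set $X[0,\infty)$. The *trace* of $X$ is the graph on this set with edges $\{X_k,X_{k+1}\}$.

**Definition.** A time $m\ge0$ is a **cut time** of $X$ if $X[0,m)\cap X[m,\infty)=\emptyset$. In this case $X_m$ is a **cutpoint**. The set of cutpoints is $\mathrm{Cut}(X)$.

Consider the events
$$\Lambda:=\{|X\cap Y|=\infty\},\qquad \mathcal E:=\{|\mathrm{Cut}(X)\cap Y|=\infty\}.$$
An infinite connected subgraph of the trace contains all but finitely many cutpoints. Thus on $\mathcal E$, every such subgraph meets $Y$ infinitely often, and deleting $Y$ from the trace of $X$ leaves only finite components.

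**Theorem 1.1.** *Let $X$ and $Y$ be independent transient Markov chains on a countable set, with a common transition kernel and arbitrary initial states. Suppose that there are $c>0$ and finite sets $B_1\subset B_2\subset\cdots$ such that*

(i) $\mathbf P[X\cap Y\cap(B_{j+1}\setminus B_j)\ne\emptyset]\ge c$ *for all large $j$;*

(ii) *for both $Z=X$ and $Z=Y$,*
$$\lim_{k\to\infty}\ \sup_j\ \mathbf P[Z\text{ visits }B_j\text{ after first leaving }B_{j+k}]=0;$$

(iii) $\sum_j 1/\log(2+|B_j|)=\infty$.

*Then $\mathbf P[\mathcal E]\ge c^2/8$. If also $\mathbf P[\Lambda]=1$, then $\mathbf P[\mathcal E]=1$.*

When $\mathbf P[\Lambda]=1$, conditions (i) and (ii) can always be arranged by letting the sets grow quickly. The only real assumption is therefore the growth rate (iii). Example 6.1 shows that no faster rate is sufficient.

The theorem rests on an inequality that holds for every Markov chain.

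**Lemma 1.2.** *Let $X$ and $Y$ be independent Markov chains with a common transition kernel and arbitrary initial distributions. Let $\tau:=\inf\{m:X_m\in Y\}$. For a finite set $B$, put $p:=\mathbf P[\tau<\infty,\ X_\tau\in B]$. If $p>0$, then*
$$\mathbf P[\mathrm{Cut}(X)\cap Y\cap B\ne\emptyset]\ \ge\ \frac{p}{3+2\log(|B|/p)}.$$

**Remark 1.3.** The kernel in Lemma 1.2 may be substochastic. Suppose that two killed chains on $n$ states meet with probability $p$. Then with probability at least $p/(3+2\log(n/p))$, the second chain meets *every* path joining the endpoints of the first within its trace.

For walks with a regular Green function $G(v,w):=\sum_n\mathbf P_v[X_n=w]$, we obtain a complete answer. The notations $\lesssim$ and $\asymp$ denote bounds up to constant factors, $d(v,w)$ is graph distance, and $B(v,r)$ is a ball.

**Theorem 1.4.** *Let $X$ and $Y$ be independent simple random walks on an infinite connected graph of bounded degree. Suppose that for some $D,a>0$, uniformly in $v,w$ and $r\ge1$,*
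$$|B(v,r)|\asymp r^D,\qquad G(v,w)\asymp(1+d(v,w))^{-a}.\tag{1.1}$$
*If $D<2a$, then $X\cap Y$ is finite a.s. If $D\ge2a$, then $Y$ visits infinitely many cutpoints of $X$ a.s.*

**Corollary 1.5.** *For simple random walk on any transient, locally finite, vertex-transitive graph, $\mathcal E=\Lambda$ a.s.*

The case $D>2a$ follows from Theorem 1.1 and extends to chains with long jumps (Proposition 5.1). The critical case $D=2a$ includes $\mathbb Z^4$ and the Heisenberg group, and needs a separate argument.

Earlier general results on cutpoints concern their existence. There are infinitely many for transient walks with bounded steps on groups (James and Peres (1996), Blachère (2003)). Their expected number is infinite for every transient chain (Benjamini, Gurel-Gurevich and Schramm (2011)), although their number can be finite a.s. (James, Lyons and Peres (2008)). Halberstam and Hutchcroft (2023) gave a general sufficient condition for there to be infinitely many. For $\mathbb Z^3$, the estimates of Lawler (1996) show that the cutpoints have dimension greater than $1$, so Corollary 1.5 is to be expected there. Those estimates use Euclidean geometry, which plays no role here.

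Section 2 gives an exact first-moment identity, and Section 3 proves Lemma 1.2. Theorem 1.1 is proved in Section 4 and Theorem 1.4 in Section 5. Section 6 shows sharpness and states what remains open.

## 2. Exchanging the Futures

At the state $X_\tau$, the future of $Y$ avoids the past of $X$. If the chains trade futures there, then $X_\tau$ becomes a cutpoint of the first chain that lies on the second. Exchanges of this kind appear in LPS and in Fomin (2001). Decomposing at a first intersection is also how Lawler (1991) estimates the chance that one walk avoids two others.

The exchange is not injective, since many first intersections can produce the same pair of paths. Our task is to bound this multiplicity. We begin by expressing the exchange as an identity.

Let $\mathcal F_m:=\sigma(X_0,\dots,X_m)$. For killed chains, all sums are over times before the killing. Define
$$C_m:=\{m\text{ is a cut time of }X\},$$
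$$R_m:=\{Y\text{ visits }X_m\text{ strictly before any visit to }X[0,m)\},$$
and put
$$q_m:=\mathbf P[C_m\mid\mathcal F_m],\qquad a_m:=\mathbf P[R_m\mid X],\qquad\lambda_m:=a_mq_m.$$
All three quantities are $\mathcal F_m$-measurable, and they vanish if $X_m\in X[0,m)$.

The number $q_m$ is the chance that a fresh chain started at $X_m$ never visits $X[0,m)$. The strong Markov property of $Y$ at its first visit to $X_m$ therefore gives
$$\mathbf P[\tau=m\mid X]=\lambda_m=\mathbf P[C_m\cap R_m\mid\mathcal F_m].\tag{2.1}$$
The two outer terms remain equal if we require in both that $Y$ reach $X_m$ before leaving a prescribed set.

Here is a consequence that needs no growth condition.

**Proposition 2.1.** *If the chains are transient and $\mathbf P[\Lambda]>0$, then $\mathbf E|\mathrm{Cut}(X)\cap Y|=\infty$.*

*Proof.* Apply (2.1) to the chain $Y$ started at time $n$, and sum over $m$. This gives $\mathbf E|\mathrm{Cut}(X)\cap Y[n,\infty)|\ge\mathbf P[\Lambda]$ for every $n$. If the left side were finite for $n=0$, it would tend to $0$ by dominated convergence. ∎

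## 3. The Second Moment

Given that $m$ is a cut time, the future of $X$ is conditioned to avoid its past, and this event may have very small probability. The next lemma handles the conditioning by performing the exchange at the *later* of two cut times.

**Lemma 3.1.** *Fix $m$ and condition on $\mathcal F_m$. Put $K:=X[0,m)$, and let $h(v)$ be the probability that the chain started at $v$ never visits $K$. For every nonnegative function $\varphi$ on the state space, possibly depending on $X_0,\dots,X_m$,*
$$\mathbf E\Big[\sum_{n>m}\mathbf 1_{C_m\cap C_n}\,a_n\,\varphi(X_n)\Big]\ \le\ q_m\,\mathbf E\Big[\sup_k\frac{\varphi(Y_k)}{h(Y_k)}\ ;\ Y\cap K=\emptyset\Big].$$

*Proof.* For $n>m$, we have
$$\mathbf P[C_m\cap C_n\mid\mathcal F_n]=q_n\mathbf 1\{X[m,n]\cap K=\emptyset\}.$$
By (2.1), the left side of the asserted inequality equals $\mathbf E[\varphi(X_\tau);H]$, where
$$H:=\{m<\tau<\infty,\ X[m,\tau]\cap K=\emptyset\}.$$
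On $H$, the chain $Y$ avoids $K$, so $h$ is positive along $Y$ a.s. Since $X_\tau\in Y$,
$$\varphi(X_\tau)\le h(X_\tau)\sup_k\frac{\varphi(Y_k)}{h(Y_k)}.$$
Given $Y$, the time $\tau$ is a stopping time for $X$. Hence
$$\mathbf E[h(X_\tau)\mathbf 1_H\mid Y]=\mathbf P[H\cap C_m\mid Y]\le q_m\mathbf 1\{Y\cap K=\emptyset\}.$$
Combining the last two displays proves the lemma. ∎

*Proof of Lemma 1.2.* Let
$$N:=\sum_m\mathbf 1\{X_m\in B\}\,\mathbf 1_{C_m\cap R_m}.$$
By (2.1), $\mathbf EN=p$.

Fix $m$, condition on $\mathcal F_m$, and suppose that $\lambda_m>0$. Keep the notation of Lemma 3.1. Let $g(v)$ be the probability that the chain started at $v$ visits $X_m$ before $K$. If $n>m$ and $R_n$ occurs, then $Y$ reaches $X_n$ before it visits $K\cup\{X_m\}$. Consequently
$$\mathbf P[R_m\cap R_n\mid X]=a_n\,g(X_n).$$
We shall apply Lemma 3.1 with $\varphi=g$.

Write $\rho:=\sup_k g(Y_k)/h(Y_k)$ on the event $Y\cap K=\emptyset$. One way to avoid $K$ is to reach $X_m$ first and then escape. Thus $h\ge q_mg$, and $\rho\le1/q_m$.

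For $s>0$, let $T$ be the first time before visiting $K$ at which $g(Y_T)>s\,h(Y_T)$, with $T=\infty$ if there is none. The strong Markov property gives
$$\mathbf P[\rho>s,\ Y\cap K=\emptyset]=\mathbf E[h(Y_T);T<\infty]\le\frac1s\,\mathbf E[g(Y_T);T<\infty]\le\frac{a_m}s.$$
The last step holds because $\mathbf E[g(Y_T);T<\infty]$ is the probability of a subevent of $R_m$. It follows that
$$\mathbf E[\rho;\ Y\cap K=\emptyset]\le\int_0^{1/q_m}\min\Big(1,\frac{a_m}s\Big)\,ds=a_m\Big(1+\log\frac1{\lambda_m}\Big).$$
Lemma 3.1 now yields
$$\sum_{n>m}\mathbf P[C_m\cap R_m\cap C_n\cap R_n\mid\mathcal F_m]\le\lambda_m\Big(1+\log\frac1{\lambda_m}\Big).$$
The left side vanishes when $\lambda_m=0$. Summing over $m$, we get
$$\mathbf E[N^2]\le3p+2\,\mathbf E\sum_{m:X_m\in B}\lambda_m\log\frac1{\lambda_m}.$$
Only first visits contribute to the last sum, so it has at most $|B|$ nonzero terms. The corresponding $\lambda_m$ have expected total $p$. By concavity of $t\mapsto t\log(1/t)$,
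$$\mathbf E[N^2]\le p\,\big(3+2\log(|B|/p)\big).\tag{3.1}$$
The lemma follows from $\mathbf P[N>0]\ge(\mathbf EN)^2/\mathbf E[N^2]$. ∎

## 4. Intersecting the Cutpoints

We first record the zero-one laws that we need. The argument follows Section 5 of LPS. Subscripts denote initial states.

**Lemma 4.1.** *For transient chains, let $u(x,y):=\mathbf P_{x,y}[\mathcal E]$.*

(a) *If $\mathbf P_{x,y}[\Lambda]=1$, then $u(x,y)\in\{0,1\}$.*

(b) *If $\inf_xu(x,x)>0$, then $\mathcal E=\Lambda$ a.s. for all initial states.*

(c) *If $\inf_{x,y}u(x,y)>0$, then $u\equiv1$.*

*Proof.* By transience, deleting finitely many initial steps of $X$ changes only finitely many cutpoints. Thus $\mathcal E$, like $\Lambda$, is invariant under shifting either chain. Hence $u$ is harmonic in each variable. By Lévy's zero-one law,
$$u(X_n,Y_n)\to\mathbf 1_{\mathcal E},\qquad\mathbf P_{X_n,Y_n}[\Lambda]\to\mathbf 1_\Lambda\qquad\text{a.s.}$$
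This proves (c).

If $f$ is harmonic with values in $[0,1]$, then its limits along $X$ and $Y$ agree on $\Lambda$. Therefore
$$|f(v)-f(w)|\le1-\mathbf P_{v,w}[\Lambda].$$
Under the hypothesis of (a), this makes $f$ constant on the set of states accessible from $x$ or $y$. So $u(X_n,Y_n)=u(x,y)$, which proves (a). In general, it shows that $u(X_n,Y_n)-u(X_n,X_n)\to0$ on $\Lambda$, which proves (b). ∎

*Proof of Theorem 1.1.* Put $\varepsilon:=c/10$, and fix $k\ge1$ such that the probabilities in (ii) are at most $\varepsilon$. Let $j$ range over the large multiples of $3k+1$. Let $t_j$ be the first time that $Y$ is outside $B_{j+k}$, and let $Y^j$ be the chain $Y$ started at time $t_j$.

Define $A^j_m\in\mathcal F_m$ to be the event that
$$X[0,m]\subset B_{j+2k+1},\qquad X_m\notin B_j,\qquad\mathbf P_{X_m}[\text{visit }B_{j-k}]\le\tfrac12.$$
Let $R^j_m$ be the event that $Y^j$ visits $X_m$ before visiting $X[0,m)$ and before leaving $B_{j+3k+1}$. Set
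$$N_j:=\sum_m\mathbf 1_{A^j_m\cap C_m\cap R^j_m}.$$
If $N_j>0$, then $Y$ visits a cutpoint in $B_{j+2k+1}\setminus B_j$. These sets are disjoint, so it suffices to find infinitely many $j$ with $N_j>0$.

*First moment.* Let $\tau_j$ be the first time that $X$ visits $Y^j$. By (2.1) and the sentence after it, $\mathbf EN_j$ is the probability that $\tau_j<\infty$, the event $A^j_{\tau_j}$ occurs, and $Y^j$ visits $X_{\tau_j}$ before leaving $B_{j+3k+1}$.

All of this happens if $X$ and $Y$ share a state in $B_{j+k+1}\setminus B_{j+k}$ and none of the following occurs:

1. $Y$ visits $B_j$ after leaving $B_{j+k}$;
2. $X$ visits $B_{j+k+1}$ after leaving $B_{j+2k+1}$;
3. $Y$ visits $B_{j+2k+1}$ after leaving $B_{j+3k+1}$;
4. at or after its exit from $B_j$, the chain $X$ visits a state $v$ with $\mathbf P_v[\text{visit }B_{j-k}]>1/2$.

Each of the first three events has probability at most $\varepsilon$. The fourth has probability at most $2\varepsilon$ by the strong Markov property. Thus
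$$c/2\le\mathbf EN_j\le1.\tag{4.1}$$

*Second moments.* Applying (3.1) to $X$ and $Y^j$ gives
$$\mathbf E[N_j^2]\le4+2\log|B_{j+2k+1}|=:1/w_j.\tag{4.2}$$

Now let $j'\ge j+3k+1$. Fix $m$, and condition on $\mathcal F_m$ and on $Y$ up to time $t_{j'}$. This determines $A^j_m$ and $R^j_m$; suppose that both occur. Then $X[0,m]\subset B_{j'-k}$. Hence $A^{j'}_n$ implies that $n>m$ and $h(X_n)\ge1/2$, with $h$ as in Lemma 3.1.

Apply that lemma to $Y^{j'}$ with $\varphi=\mathbf 1\{h\ge1/2\}$. It bounds the conditional expectation of $\mathbf 1_{C_m}N_{j'}$ by $2q_m$. Summing over $m$ gives
$$\mathbf E[N_jN_{j'}]\le2\,\mathbf EN_j\le2.\tag{4.3}$$

For a finite set $J$ of our indices, let $S:=\sum_{j\in J}w_jN_j$ and $W:=\sum_{j\in J}w_j$. By (4.1)–(4.3),
$$\mathbf P[S>0]\ge\frac{(cW/2)^2}{W+2W^2}.$$
Condition (iii) and monotonicity imply that $\sum w_j$ diverges along our arithmetic progression. We may therefore let $\min J$ and $W$ both tend to infinity. This gives $\mathbf P[\mathcal E]\ge c^2/8$. The final assertion is Lemma 4.1(a). ∎

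## 5. Chains with Regular Green Functions

Below the critical dimension, it is enough to know the sizes of the level sets of $G$.

**Proposition 5.1.** *Suppose that there are $s>2$ and $M\ge1$ such that $G(v,w)\le M\,G(w,v)$ for all states $v,w$, and*
$$M^{-1}t^{-s}\,\mathbf 1\{t\le1\}\le|\{w:G(v,w)\ge t\}|\le Mt^{-s}$$
*for all $v$ and all $t>0$. Then $\inf_x\mathbf P_{x,x}[\mathcal E]>0$, and $\mathcal E=\Lambda$ a.s. for all initial states.*

*Proof.* The upper bound implies that $G$ is bounded, so the chain is transient. Start both chains at $x$. Choose $L$ with $L^s\ge2M^2$, and put $B_j:=\{w:G(x,w)\ge L^{-j}\}$. Condition (iii) is clear.

For $v\notin B_{j+k}$,
$$\mathbf P_v[\text{visit }B_j]\le\frac{G(v,x)}{\min_{z\in B_j}G(z,x)}\le M^2L^{-k}.$$
This gives (ii).

The shell $S:=B_{j+1}\setminus B_j$ has size $\asymp L^{js}$, and $G(x,\cdot)\asymp L^{-j}$ on it. Let $I$ count the pairs $(m,n)$ with $X_m=Y_n\in S$. Then $\mathbf EI\asymp L^{j(s-2)}$.

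The $i$th largest value of $G(z,\cdot)$ is at most $(M/i)^{1/s}$. The second-moment calculation of Le Gall and Rosen (1991) therefore gives
$$\mathbf E[I^2]\le\sum_{z,w\in S}\big(G(x,z)G(z,w)+G(x,w)G(w,z)\big)^2\lesssim L^{-2j}|S|^{2-2/s}\asymp L^{2j(s-2)}.$$
Thus (i) holds with $c$ independent of $x$. Apply Theorem 1.1 and Lemma 4.1(b). ∎

For example, this covers walks on $\mathbb Z^d$ with conductances comparable to $|v-w|^{-d-\alpha}$, where $d/2<\alpha<\min(d,2)$. The estimates of Bass and Levin (2002) give $G(v,w)\asymp(1+|v-w|)^{\alpha-d}$, so $s=d/(d-\alpha)$.

At the critical dimension the chains meet too rarely for (i) and (iii) to be checked in this way. We shall instead bound the capacity of the cutpoints from below. **In the next three lemmas, assume (1.1) with $D=2a$.** All estimates are uniform in the initial state.

We need some standard consequences of (1.1). Let $\sigma$ be the exit time from $B(v,r)$, where $r\ge1$. Summing $G$ over the ball gives $\mathbf E_w\sigma\lesssim r^a$ for every $w$, and hence $\mathbf E_w[\sigma^2]\lesssim r^{2a}$. In particular, $a\ge1$. For small fixed $\delta$ and large $r$,
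$$\mathbf E_v\sigma\ge\sum_{w\in B(v,\delta r)}\big(G(v,w)-Cr^{-a}\big)\gtrsim r^a.$$
The Paley–Zygmund inequality gives
$$\mathbf P_v[\sigma\ge cr^a]\ge c.\tag{5.1}$$
Applying (5.1) at successive exit times, we obtain
$$\lim_{M\to\infty}\ \sup_{v,n}\ \mathbf P_v\big[X[0,n]\not\subset B(v,Mn^{1/a})\big]=0.\tag{5.2}$$
Finally, consider whether the walk has left $B(w,r)$ by time $t$, with $r^a=\sqrt t$. This shows that
$$\mathbf P_v[w\in X[t,\infty)]\lesssim r^a/t+r^{-a}\lesssim t^{-1/2}.\tag{5.3}$$

For a finite set $A$, let $e_A(z):=\deg(z)\,\mathbf P_z[\text{no return to }A]$ for $z\in A$, and put $\operatorname{Cap}(A):=\sum_{z\in A}e_A(z)$. We use three standard facts:

- Capacity is subadditive.
- $\mathbf P_v[\text{visit }A]=\sum_{z\in A}G(v,z)e_A(z)/\deg(z)$.
- For every nonzero measure $\nu$ on $A$,
$$\operatorname{Cap}(A)\gtrsim\nu(A)^2\Big/\sum_{z,w}\nu(z)\nu(w)G(z,w).\tag{5.4}$$

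The second fact and reversibility give, for $z\notin A$,
$$\operatorname{Cap}(A\cup\{z\})-\operatorname{Cap}(A)=e_{A\cup\{z\}}(z)\,\mathbf P_z[\text{avoid }A].$$
The two factors on the right are comparable, because $G(z,z)$ and $\deg(z)$ are bounded. Consequently
$$\operatorname{Cap}(X[0,n))\asymp\sum_{m<n}q_m^2.\tag{5.5}$$

The following estimate is well known in $\mathbb Z^4$; see Asselah, Schapira and Sousi (2018).

**Lemma 5.2.** $\mathbf E\operatorname{Cap}(X[0,n))\asymp n/\log(1+n)$.

*Proof.* We have $\sum_{w\in B(v,n)}G(v,w)^2\lesssim\log(1+n)$. Hence
$$\mathbf E\sum_{k,l<n}G(X_k,X_l)\lesssim n\log(1+n).$$
The lower bound follows from (5.4) and Jensen's inequality.

For the upper bound, take $n$ large. Call $k<n$ *rich* if $\sum_{l=k}^{k+n}G(X_k,X_l)\ge c_1\log n$. Follow the walk from time $k$. By (5.1), its steps between leaving $B(X_k,2^i)$ and leaving $B(X_k,2^{i+1})$ contribute at least a constant to $\sum_lG(X_k,X_l)$, with conditional probability at least a constant. Use this for $1\le i\le(\log_2n)/(2a)$. All these exits occur within $n$ steps except with probability $O(n^{-1/2})$. Comparison with a binomial variable shows that, for small $c_1$, each $k$ is rich with probability $1-O(n^{-c_2})$ for some $c_2>0$.

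Let $A$ be the set of positions at rich times. Summing the formula for $\mathbf P_v[\text{visit }A]$ over $v=X_0,\dots,X_{2n}$ gives $\operatorname{Cap}(A)\log n\lesssim n$. Each remaining time adds $O(1)$ to the capacity. ∎

In view of (5.5), we give time $m$ the weight
$$\xi_m:=q_m\mathbf 1_{C_m},$$
so that $\mathbf E\xi_m=\mathbf E[q_m^2]$. These weights depend on the whole path, but they have local majorants of the same order.

**Lemma 5.3.** *Let $s$ be a finite stopping time, and let $\ell\ge1$ be an $\mathcal F_s$-measurable integer. There is an $\mathcal F_{s+\ell}$-measurable variable $\Xi$ such that*
$$\sum_{s\le k<s+\ell}\xi_k\le\Xi\le\ell,\qquad\mathbf E[\Xi\mid\mathcal F_s]\lesssim\frac{\ell}{\log(1+\ell)}.$$

*Proof.* Divide $[s,s+\ell)$ into intervals of length $\ell':=\lceil\ell^{1/8}\rceil$, the last possibly shorter. Let $k'$ be the left endpoint of the interval containing $k$. Let $q_k'$ be the chance that a fresh walk from $X_k$ avoids $X[k',k)$. Define
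$$\Xi:=\sum_{s\le k<s+\ell}q'_k\,\mathbf 1\{X[k',k)\cap X[k,s+\ell]=\emptyset\}.$$
The pathwise bounds are immediate.

If $k\le s+\ell-\sqrt\ell$, then by (5.3) the indicator has conditional mean at most $q'_k+O(\ell^{-1/8})$ given $\mathcal F_k$. Therefore
$$\mathbf E[\Xi\mid\mathcal F_s]\le\mathbf E\Big[\sum_k(q_k')^2\Bigm|\mathcal F_s\Big]+O(\ell^{7/8}).$$
Apply (5.5) and Lemma 5.2 to each interval. ∎

**Lemma 5.4.** *There is $c>0$ such that for all $x$ and all large $j$,*
$$\mathbf P_x\Big[\operatorname{Cap}\big(\mathrm{Cut}(X)\cap B(x,2^j)\big)\ge\frac{c\,2^{aj}}{j\log j}\Big]\ge c.$$

*Proof.* *Total weight.* Let $Z:=\sum_{m<n}\xi_m$. By (5.5) and Lemma 5.2, $\mathbf EZ\asymp n/\log n$. Apply Lemma 5.3 to consecutive blocks of length $\lceil\sqrt n\rceil$. This bounds $Z$ by $Cn/\log n$ plus a sum of martingale differences with total variance $O(n^{3/2})$. Hence $\mathbf E[Z^2]\lesssim(n/\log n)^2$, and
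$$\mathbf P[Z\ge cn/\log n]\ge c.\tag{5.6}$$

*Potential.* For $m<n$, put $U_m:=\sum_{m\le k<n}\xi_kG(X_m,X_k)$. We claim that for a suitable constant $C_0$,
$$\mathbf P[U_m>C_0\log\log n]\lesssim(\log n)^{-2}.\tag{5.7}$$

Condition on $\mathcal F_m$ and write $|w|:=d(X_m,w)$. Define
$$\psi(w):=\frac1{\log(2+|w|)},\qquad\phi(w):=\frac{\psi(w)\mathbf 1\{|w|\le2n\}}{(1+|w|)^a},\qquad\Phi:=\sum_{k\ge m}\phi(X_k).$$
Let $s_0:=m$, and recursively set $\ell_i:=1+\lfloor|X_{s_i}|/2\rfloor$ and $s_{i+1}:=s_i+\ell_i$. On the block $[s_i,s_{i+1})$, we have $1+|X_k|\asymp\ell_i$.

Let $\Xi_i$ be the majorant that Lemma 5.3 provides for this block, and put $V_i:=\ell_i^{-a}\,\Xi_i\,\mathbf 1\{s_i<n\}$. Since $a\ge1$,
$$0\le V_i\le1,\qquad U_m\lesssim\sum_iV_i,\qquad\sum_i\mathbf E[V_i\mid\mathcal F_{s_i}]\lesssim\Phi.$$
As $e^t\le1+2t$ on $[0,1]$, the partial products of $\exp(V_i-2\mathbf E[V_i\mid\mathcal F_{s_i}])$ form a supermartingale. Thus $U_m\lesssim\Phi+\log\log n$ except with probability at most $(\log n)^{-2}$.

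To estimate $\Phi$, use the shells $\{w:2^{i-1}\le1+|w|<2^i\}$, $i\ge1$. If $v$ lies in shell $l$, then (1.1) gives
$$\sum_wG(v,w)\phi(w)\psi(w)\lesssim\sum_{i\ge1}\frac{\min(1,2^{a(i-l)})}{i^2}\lesssim\frac1l\lesssim\psi(v).\tag{5.8}$$
On the support of $\phi$, we have $1\le\psi\log(2+2n)$. Ordering the times in the expansion of $\Phi^r$ and iterating (5.8), we obtain
$$\mathbf E[\Phi^r]\le r!\sum_{w_1,\dots,w_r}G(X_m,w_1)\phi(w_1)\cdots G(w_{r-1},w_r)\phi(w_r)\lesssim r!\,C^r\log n.$$
Hence $\mathbf Ee^{\theta\Phi}\lesssim\log n$ for some fixed $\theta>0$. Markov's inequality completes the proof of (5.7).

*Capacity.* Let $\nu:=\sum\xi_m\delta_{X_m}$, where the sum is over those $m<n$ with $U_m\le C_0\log\log n$. This measure is supported on $\mathrm{Cut}(X)$. By (5.7), the expected weight omitted is $O(n/(\log n)^2)$.

Choose $M$ large in (5.2). By (5.6), with probability bounded below, $\nu$ has mass $\gtrsim n/\log n$ and is supported in $B(x,Mn^{1/a})$. Since $G$ is symmetric up to a constant factor, the energy of $\nu$ is at most $C\log\log n$ times its mass. By (5.4), its support then has capacity $\gtrsim n/(\log n\,\log\log n)$. Take $n:=\lfloor(2^j/M)^a\rfloor$. ∎

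*Proof of Theorem 1.4.* If $D<2a$, then $\sum_zG(x,z)G(y,z)<\infty$, so $X\cap Y$ is finite a.s.

If $D>2a$, then the hypotheses of Proposition 5.1 hold with $s=D/a$. For any $x,y$, we have $G(y,z)\asymp G(x,z)$ for all sufficiently distant $z$, with constants independent of $x,y$. The proof of that proposition therefore gives a uniform lower bound on $\mathbf P_{x,y}[\mathcal E]$. Lemma 4.1(c) applies.

Suppose that $D=2a$. Let $E_j$ be the event in Lemma 5.4, and put $b_j:=1/(j\log j)$. The ratios
$$\sum_{2\le j\le J}b_j\mathbf 1_{E_j}\Big/\sum_{2\le j\le J}b_j$$
lie in $[0,1]$, and their expectations have lower limit at least $c$. Since $\sum b_j=\infty$, the reverse Fatou lemma shows that $\sum b_j\mathbf 1_{E_j}=\infty$ with probability at least $c$.

Condition on such a path $X$, and put
$$A_j:=\mathrm{Cut}(X)\cap\{w:2^{j-1}\le1+d(x,w)<2^j\},\qquad u_j:=2^{-aj}\operatorname{Cap}(A_j).$$
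Subadditivity of capacity gives $\sum_ju_j=\infty$.

We finish as in Wiener's test. For large $j$, the chance that $Y$ visits $A_j$ is $\asymp u_j$. If $|j-j'|\ge2$, the chance of visiting $A_{j'}$ from any point of $A_j$ is $\lesssim u_{j'}$. So for large $j,j'$ with $|j-j'|\ge2$, the chance that $Y$ visits both sets is $\lesssim u_ju_{j'}$. By the second moment method, $Y$ visits infinitely many $A_j$ with probability bounded below, uniformly in $x$ and $y$. Lemma 4.1(c) completes the proof. ∎

*Proof of Corollary 1.5.* If the volume growth is not $O(r^4)$, then $\mathbf P[\Lambda]=0$ by Corollary 5.3 of LPS. Otherwise $|B(v,r)|\asymp r^D$ for an integer $D$, and transience forces $D\in\{3,4\}$. On such graphs the Gaussian heat kernel estimates give $G(v,w)\asymp(1+d(v,w))^{2-D}$; see Hebisch and Saloff-Coste (1993) and Sections 5 and 14 of Woess (2000). Since $D\ge2(D-2)$, Theorem 1.4 applies. ∎

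## 6. Concluding Remarks

Both the logarithm in Lemma 1.2 and the growth condition in Theorem 1.1 are needed. The example below adapts the argument of James, Lyons and Peres (2008). Csáki, Földes and Révész (2010) study cutpoints of such chains in more detail.

**Example 6.1.** Divide the positive integers into consecutive blocks $I_1,I_2,\dots$ of lengths $4\le n_1\le n_2\le\cdots$. Put $t_0:=1$ and $t_k:=2^{-1/n_i}t_{k-1}$ for $k\in I_i$. Give the edge $\{k-1,k\}$ resistance $t_{k-1}-t_k$. The resulting walk is transient, and from $k$ it visits $j\le k$ with probability $t_k/t_j$.

Start $X$ at $0$. A state $k\in I_i$ is a cutpoint with probability $\delta_k:=1-t_k/t_{k-1}\le1/n_i$. Thus $I_i\cup I_{i+1}$ contains at most two cutpoints on average.

Condition on $j$ being the first cutpoint in $I_i$, and write $v_k:=t_{j-1}-t_k$. The conditional probability that $k>j$ is a cutpoint equals
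$$\frac{\delta_k\,t_{j-1}}{v_k}\ \ge\ 1-\frac{v_{k-1}}{v_k}\ \ge\ \frac12\log\frac{v_k}{v_{k-1}}.$$
Here we used $v_k\le2v_{k-1}$, which holds because the resistances decrease. Summing to the end of $I_{i+1}$ gives at least $\frac12\log(n_i/2)$. Therefore
$$\mathbf P[\mathrm{Cut}(X)\cap I_i\ne\emptyset]\le\frac4{\log(n_i/2)}.\tag{6.1}$$

*Sharpness of (iii).* The sets $B_j:=\{0\}\cup I_1\cup\dots\cup I_j$ satisfy (i) and (ii), and $\Lambda$ holds a.s. Let $(b_j)$ be any nondecreasing sequence with $\sum1/\log(2+b_j)<\infty$. Take $n_j:=\max(4,\lfloor\sqrt{b_j}\rfloor)$. Since $j=o(\log b_j)$, we have $|B_j|\le b_j$ for large $j$. Yet (6.1) shows that $X$ has only finitely many cutpoints a.s.

*Sharpness of Lemma 1.2.* Let $\ell:=\lceil\log_2n\rceil$. Take $n_i:=n$ for $i\le\ell$ and $n_i:=n^{2^{i-\ell}}$ for $i>\ell$. Start $Y$ at $\ell n$, and let $B:=\{0,\dots,\ell n\}$. Then $p=1$. The chain $Y$ visits $0$ with probability $2^{-\ell}$, and it visits $I_i$ with probability at most $2^{i-\ell}$ for $i\le\ell$. By independence and (6.1),
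$$\mathbf P[\mathrm{Cut}(X)\cap Y\ne\emptyset]\lesssim\frac1{\log n}\asymp\frac1{\log|B|}.$$

In this example $Y$ still meets every infinite path in the trace of $X$, even when there are only finitely many cutpoints. So the example shows where cutpoints stop being useful, but it leaves the following question open.

**Question 6.2.** Let $X$ and $Y$ be independent transient chains with a common kernel. On $\Lambda$, is it a.s. true that deleting $Y$ from the trace of $X$ leaves only finite components?

Theorems 1.1 and 1.4 and Proposition 5.1 give a positive answer under their hypotheses. We have not settled the general case, and so our results do not contain the theorem of LPS for all chains. They also concern erasure in only one of the two paths. For the intersection of two chronological loop-erasures, see Lawler (1998) in $\mathbb Z^4$ and Cai (2026) in $\mathbb Z^3$.

## References

Asselah, A., Schapira, B. and Sousi, P. (2018) Capacity of the range of random walk on $\mathbb Z^d$. *Trans. Amer. Math. Soc.* **370**, 7627–7645.

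Bass, R.F. and Levin, D.A. (2002) Transition probabilities for symmetric jump processes. *Trans. Amer. Math. Soc.* **354**, 2933–2953.

Benjamini, I., Gurel-Gurevich, O. and Schramm, O. (2011) Cutpoints and resistance of random walk paths. *Ann. Probab.* **39**, 1122–1136.

Blachère, S. (2003) Cut times for random walks on the discrete Heisenberg group. *Ann. Inst. H. Poincaré Probab. Statist.* **39**, 621–638.

Cai, G. (2026) A quadratic ancestor inequality for spanning trees. arXiv:2610.22180.

Csáki, E., Földes, A. and Révész, P. (2010) On the number of cutpoints of the transient nearest neighbor random walk on the line. *J. Theoret. Probab.* **23**, 624–638.

Erdős, P. and Taylor, S.J. (1960) Some intersection properties of random walk paths. *Acta Math. Acad. Sci. Hungar.* **11**, 231–248.

Fomin, S. (2001) Loop-erased walks and total positivity. *Trans. Amer. Math. Soc.* **353**, 3563–3583.

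Halberstam, N. and Hutchcroft, T. (2023) Most transient random walks have infinitely many cut times. *Ann. Probab.* **51**, 1932–1962.

Hebisch, W. and Saloff-Coste, L. (1993) Gaussian estimates for Markov chains and random walks on groups. *Ann. Probab.* **21**, 673–709.

James, N., Lyons, R. and Peres, Y. (2008) A transient Markov chain with finitely many cutpoints. *IMS Collections* **2**, 24–29.

James, N. and Peres, Y. (1996) Cutpoints and exchangeable events for random walks. *Teor. Veroyatnost. i Primenen.* **41**, 854–868.

Lawler, G.F. (1991) *Intersections of Random Walks.* Birkhäuser, Boston.

Lawler, G.F. (1996) Cut times for simple random walk. *Electron. J. Probab.* **1**, no. 13.

Lawler, G.F. (1998) Loop-erased walks intersect infinitely often in four dimensions. *Electron. Comm. Probab.* **3**, 35–42.

Le Gall, J.-F. and Rosen, J. (1991) The range of stable random walks. *Ann. Probab.* **19**, 650–705.

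Lyons, R., Peres, Y. and Schramm, O. (2003) Markov chain intersections and the loop-erased walk. *Ann. Inst. H. Poincaré Probab. Statist.* **39**, 779–791.

Shiraishi, D. and Watanabe, S. (2026) Largest-loop-first loop-erased random walk on $\mathbb Z^4$. arXiv:2604.01748.

Woess, W. (2000) *Random Walks on Infinite Graphs and Groups.* Cambridge University Press, Cambridge.
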